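\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Logarithmic convexity of area integral means]
{\bf Logarithmic convexity of area integral means:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xiao, and Zhu proved that the mean of $|f|^p$ over $|z|<r$ with weight
$(1-|z|^2)^\alpha$ is logarithmically convex in $r$ whenever $f$ is analytic in the
unit disk, $0<p<\infty$, and $-2\le\alpha\le0$. We deduce this from Hardy's convexity
theorem by one change of variables and H\"older's inequality. We also find all cases
of equality.
\end{abstract}

\maketitle

\section{Introduction}

Write $H(\D)$ for the set of analytic functions on the unit disk $\D\subset\C$.
We call a positive function $g$ on $(0,1)$ \emph{logarithmically convex} if
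$\log g(x)$ is convex in $\log x$, that is, if
\begin{equation}
g(a^\theta b^{1-\theta})\le g(a)^\theta g(b)^{1-\theta},\qquad a,b,\theta\in(0,1).
\label{eq1}
\end{equation}
Throughout, $0<p<\infty$ and $f\in H(\D)$ is not identically zero. (All means of the
zero function satisfy (\ref{eq1}) trivially.) According to Hardy's convexity theorem
\cite[Theorem 1.5]{D}, the circle mean
$$M_p(f,r)=\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|^p\,dt$$
is a non-decreasing, logarithmically convex function of $r\in(0,1)$.

Xiao and Zhu \cite{XZ} raised the corresponding convexity problem for the area
integral means
$$M_{p,\alpha}(f,r)=\frac{\displaystyle\int_{r\D}|f(z)|^p(1-|z|^2)^\alpha\,dA(z)}
{\displaystyle\int_{r\D}(1-|z|^2)^\alpha\,dA(z)},\qquad 0<r<1,$$
in which $\alpha$ is real and $dA$ stands for area measure. They settled the cases
$\alpha=0$ and $\alpha=-1$ for $p\ge1$. Wang and Zhu \cite{WZ} then showed that, when
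$p=2$, logarithmic convexity holds for every $f$ exactly when $-3\le\alpha\le0$. For
other values of $p$ they treated monomials. The following theorem, which covers all
$p$ and all $f$, is due to Wang, Xiao, and Zhu \cite{WXZ}.

\begin{thm}
If $0<p<\infty$, $-2\le\alpha\le0$, and $f\in H(\D)$, then
$r\mapsto M_{p,\alpha}(f,r)$ is logarithmically convex on $(0,1)$.
\label{1}
\end{thm}

The proof in \cite{WXZ} differentiates the logarithm of the mean twice, arrives at a
quadratic inequality for the numerator, and traps the numerator between the two roots.
This takes a number of auxiliary functions and large identities checked with Maple.
Stanev \cite{S} reorganized the calculation for general weights and applied it in the
upper half-plane, still working with the quadratic and its roots. Among other later
papers are \cite{CWZ}, which treats annuli and simplifies the case $p=2$, and
\cite{HW}. These last two are cited from memory; we have not compared their texts
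with the argument below.

Our purpose is to prove Theorem~\ref{1} without differentiating any mean. We label
each circle inside $r\D$ by the fraction $s$ of the weighted area of $r\D$ that it
encloses. Then $M_{p,\alpha}(f,r)$ is an average of circle means against the measure
$ds$, which does not depend on $r$. All that has to be checked is that the radius of
the circle with label $s$ is logarithmically convex in $r$. This statement involves
neither $f$ nor $p$, and it follows from the single formula (\ref{eq4}) below.

The labelling is the familiar quantile substitution, and for $\alpha=0$ it is just
a dilation. The idea of averaging logarithmically convex functions is not new in this
problem either. The cases $\alpha=0,-1$ in \cite{XZ} rest on Hardy's theorem and a
theorem of Taylor \cite{T}, and summation is how \cite{WZ} passes from monomials to
general functions when $p=2$. What we add is Lemma~\ref{3}, which makes averaging
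work on the whole range $-2\le\alpha\le0$.

\section{Preliminaries}

We need two lemmas. The first is standard; for part (i) compare
\cite[Proposition 7]{WZ} and the remark after it.

\begin{lem}
Logarithmic convexity is preserved by the following operations.
\begin{enumerate}
\item[(i)] If $g_s$ is logarithmically convex for each $s\in(0,1)$ and
$s\mapsto g_s(x)$ is integrable for each $x$, then $G(x)=\int_0^1g_s(x)\,ds$ is
logarithmically convex.
\item[(ii)] If $M$ and $g$ are logarithmically convex, $M$ is non-decreasing, and
$0<g<1$, then $M\circ g$ is logarithmically convex.
\end{enumerate}
\label{2}
\end{lem}

\begin{proof}
Put $x=a^\theta b^{1-\theta}$. In (i), H\"older's inequality gives
$$G(x)\le\int_0^1g_s(a)^\theta g_s(b)^{1-\theta}\,ds\le G(a)^\theta G(b)^{1-\theta}.$$
In (ii), we have
\[M(g(x))\le M\big(g(a)^\theta g(b)^{1-\theta}\big)
\le M(g(a))^\theta M(g(b))^{1-\theta}.\qedhere\]
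\end{proof}

Now let
$$\varphi(x)=\int_0^x(1-t)^\alpha\,dt,\qquad 0\le x<1,$$
so that $r\D$ has weighted area $\pi\varphi(r^2)$. Since $\varphi(0)=0$ and
$\varphi'>0$, for each $s\in(0,1)$ the equation
\begin{equation}
\varphi(y_s(x))=s\varphi(x)
\label{eq2}
\end{equation}
defines a smooth function $y_s$ on $[0,1)$, with $y_s(0)=0$ and $0<y_s(x)<x$ for
$x>0$.

\begin{lem}
If $-2\le\alpha\le0$ and $0<s<1$, then $y_s$ is logarithmically convex.
\label{3}
\end{lem}

\begin{proof}
Write $y=y_s$. We have
\begin{equation}
(1-y)^\alpha y'=s(1-x)^\alpha,\qquad (1-y)^{\alpha+1}=1-s+s(1-x)^{\alpha+1}.
\label{eq3}
\end{equation}
The first equation is the derivative of (\ref{eq2}), and it shows that $y'>0$. The
second follows from (\ref{eq2}) and the identity
$(1-t)^{\alpha+1}=1-(\alpha+1)\varphi(t)$, which holds for all $\alpha$, including
$-1$. Logarithmic differentiation of the first equation, and division of the first
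by the second, give respectively
$$\frac{y''}{y'}=-\alpha\left(\frac1{1-x}-\frac{y'}{1-y}\right),\qquad
\frac{y'}{1-y}=\frac{s(1-x)^\alpha}{1-s+s(1-x)^{\alpha+1}}.$$
Hence
\begin{equation}
\frac{d\log y'}{d\log x}=\frac{xy''}{y'}
=\frac{-\alpha(1-s)x}{(1-s)(1-x)+s(1-x)^{\alpha+2}}.
\label{eq4}
\end{equation}
On the right, the numerator is nonnegative and non-decreasing because $\alpha\le0$.
The denominator is positive and decreasing because $\alpha\ge-2$. So the quotient is
non-decreasing, which says that $y'$ is logarithmically convex.

It is then immediate from (\ref{eq1}) that $x\mapsto xy'(ux)$ is logarithmically
convex for each $u\in(0,1)$. By Lemma~\ref{2}(i), so is
\[y(x)=\int_0^1xy'(ux)\,du.\qedhere\]
\end{proof}

\section{Proof of Main Result}

Let $M(t)=M_p(f,\sqrt t)$. In polar coordinates, $M_{p,\alpha}(f,r)=H(r^2)$, where
$$H(x)=\frac1{\varphi(x)}\int_0^xM(t)\varphi'(t)\,dt.$$
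For fixed $x$, substitute $s=\varphi(t)/\varphi(x)$, that is, $t=y_s(x)$. This gives
\begin{equation}
H(x)=\int_0^1M(y_s(x))\,ds.
\label{eq5}
\end{equation}
Property (\ref{eq1}) is unaffected when the variable is replaced by a positive power
of itself, so $M$ is non-decreasing and logarithmically convex by Hardy's theorem.
By Lemmas~\ref{3} and~\ref{2}(ii), each $M\circ y_s$ is logarithmically convex. By
(\ref{eq5}) and Lemma~\ref{2}(i), so is $H$, and therefore so is $r\mapsto H(r^2)$.
Theorem~\ref{1} is proved.\qed

\section{Further results and remarks}

Nothing was used about $M$ except that it is non-decreasing and logarithmically
convex. We have thus also obtained the general form of the result,
\cite[Theorem 6]{WXZ}, with no need for $M$ to be differentiable.

\begin{thm}
For $-2\le\alpha\le0$ and any positive, non-decreasing, logarithmically convex
function $M$ on $(0,1)$, the average
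$$\frac1{\varphi(x)}\int_0^xM(t)(1-t)^\alpha\,dt$$
is a logarithmically convex function of $x\in(0,1)$.
\label{4}
\end{thm}

It is suggested in \cite[Section 4]{WXZ} that equality in Theorem~\ref{1} is
exceptional, and that for $\alpha=0$ it occurs only for monomials. The proof above
lets us confirm this.

\begin{thm}
In Theorem~\ref{1}, $\log M_{p,\alpha}(f,r)$ is strictly convex in $\log r$ unless
$f$ is constant, or $\alpha=0$ and $f(z)=cz^k$. In these two cases it is affine in
$\log r$.
\label{5}
\end{thm}

\begin{proof}
In the two exceptional cases the mean is a constant multiple of a power of $r$.
Conversely, suppose that $H$ gives equality in (\ref{eq1}) for some $a<b$ and some
$\theta$. By the proof of Lemma~\ref{2}(i), so does $M\circ y_s$ for almost every $s$.
For such $s$, both inequalities in the proof of Lemma~\ref{2}(ii), with $g=y_s$, are
equalities.

Write $f(z)=z^kF(z)$ with $F(0)\ne0$, and let $\sum c_nz^n$ be a branch of $F^{p/2}$
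near $0$. By Parseval's identity there is an $\varepsilon>0$ such that
$$M(t)=t^{kp/2}\sum_{n=0}^\infty|c_n|^2t^n,\qquad 0<t<\varepsilon.$$
Choose $s$ as above and so small that $y_s(b)<\varepsilon$. The second of the two
equalities is then a case of equality in H\"older's inequality for series, so the
sequences $|c_n|^2y_s(a)^n$ and $|c_n|^2y_s(b)^n$ are proportional. As $c_0\ne0$ and
$y_s(a)<y_s(b)$, we get $c_n=0$ for $n\ge1$. Thus $f(z)=cz^k$.

If $k\ge1$, then $M$ is strictly increasing, and the first of the two equalities
shows that $y_s$ gives equality in (\ref{eq1}). Hence so does $x\mapsto xy_s'(ux)$
for almost every $u$. This forces $\alpha=0$, since (\ref{eq4}) is strictly
increasing in $x$ when $-2\le\alpha<0$.
\end{proof}

We close by noting that $[-2,0]$ is the exact range for Lemma~\ref{3}. Fix
$s\in(0,1)$, and put $y=y_s$ and $v=xy'/y$; the lemma asserts that $v$ is
non-decreasing. If $\alpha>0$, this fails near $0$, where
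$v=1-\frac12\alpha(1-s)x+O(x^2)$. If $\alpha<-2$, then as $x\to1$ we find from
(\ref{eq3}) and (\ref{eq4}) that $y\to1$, $y'\to s^{1/(\alpha+1)}$, and
$xy''/y'\to0$, so that
$$\frac{xv'}v=1+\frac{xy''}{y'}-v\longrightarrow1-s^{1/(\alpha+1)}<0.$$
An average can be logarithmically convex although the functions being averaged are
not. So this observation leaves unanswered the question in \cite{WXZ} of whether
Theorem~\ref{1} holds on a larger range of $\alpha$.

\end{document}
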